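\documentclass[11pt]{article}
\usepackage{cite}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{indentfirst}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{op}[thm]{Problem}
\newenvironment{pf}{\par\noindent{\bf Proof:} }{\hfill$\Box$\par\medskip}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}}

\begin{document}

\title{\bf Steiner orientations of hypergraphs and local connectivity requirements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An orientation of a hypergraph $H=(V,E)$ selects one vertex of each hyperedge as its head. For a function $R$ from the ordered pairs of distinct vertices to the non-negative integers, an $R$-orientation is an orientation with $R(u,v)$ hyperedge-disjoint directed paths from $u$ to $v$ for all $u,v$. The total demand of $R$ is
$$\rho=\sum_{u\neq v}R(u,v).$$
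The two basic cases ask that a set of $k$ terminals be strongly $\ell$-connected, or be $\ell$-connected from a root. H\"orsch and Szigeti proved that both are NP-complete for $\ell=1$. The strong problem with a fixed number of terminals was left open, already for $\ell=1$.

We settle this problem. For every fixed $\rho$, the existence of an $R$-orientation can be decided in time $O((|V|+|E|)^5)$. Fixed-parameter tractability in $\rho$ was previously known for graphs. The main step shows that a solution, if there is one, can be chosen with a skeleton of size $2^{O(\rho^5)}$. We also prove that both basic problems are NP-complete for three terminals when $\ell$ is part of the input. This determines their complexity for all $k$ and $\ell$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Our terminology for graphs and digraphs follows \cite{BJG}. In a hypergraph $H=(V,E)$, every hyperedge has at least two vertices, parallel hyperedges are allowed, and we put $n=|V|+|E|$. An {\em orientation} $\vec H$ of $H$ selects one vertex of each hyperedge as its {\em head}; the other vertices are its {\em tails}. A {\em directed path} is a sequence $v_0,e_1,v_1,\ldots,e_p,v_p$ of distinct vertices and hyperedges in which $v_{i-1}$ is a tail and $v_i$ is the head of $e_i$. We write $\lambda_{\vec H}(u,v)$ for the largest number of directed paths from $u$ to $v$ no two of which share a hyperedge.

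Let $R$ assign a non-negative integer to each ordered pair of distinct vertices. An {\em $R$-orientation} is an orientation with $\lambda_{\vec H}(u,v)\ge R(u,v)$ for all such pairs. The {\em total demand} $\rho$ is the sum of the values of $R$. The {\em terminals} are the vertices that occur in a pair with a positive value, and $S$ denotes the set of terminals. Two choices of $R$ have received most attention. In both, the input contains a set $S$ of $k$ vertices and an integer $\ell\ge1$.
\begin{itemize}
\item {\sc Steiner Rooted Orientation}: given $r\in S$, is there an orientation with $\lambda_{\vec H}(r,v)\ge\ell$ for all $v\in S\setminus\{r\}$?
\item {\sc Steiner Strong Orientation}: is there an orientation with $\lambda_{\vec H}(u,v)\ge\ell$ for all distinct $u,v\in S$?
\end{itemize}
We call them the {\em rooted} and the {\em strong} problem. The rooted problem is motivated by multicasting in undirected networks \cite{KL}. On graphs it is a relaxation of Steiner tree packing, since $\ell$ edge-disjoint trees containing $S$ can all be directed away from $r$.

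By the orientation theorem of Nash-Williams \cite{NW}, a graph is a positive instance of the strong problem exactly when any two terminals are joined by $2\ell$ edge-disjoint paths. This fails for hypergraphs: two copies of $\{a,b,c\}$ have no strongly connected orientation, as some vertex is not a head. Frank, Kir\'aly and Kir\'aly \cite{FKK} characterized the positive hypergraph instances with $S=V$. Kir\'aly and Lau \cite{KL} proved that the rooted problem is NP-complete, and that it has a solution whenever $S$ is $2\ell$-hyperedge-connected.

Two later papers are closest to ours. H\"orsch and Szigeti \cite{HS} answered a question of the Egerv\'ary Research Group by showing that, on hypergraphs, both problems are NP-complete for $\ell=1$. They also solved the rooted problem with $\ell=1$ and fixed $k$, in a time whose exponent grows with $k$. Their work leaves open the strong problem with fixed $k$. B\'erczi, H\"orsch, Imolay and Schwarcz \cite{BHIS} proved that, on {\em graphs}, the existence of an $R$-orientation is fixed-parameter tractable in $\rho$. They also proved that the rooted problem on graphs is NP-hard for every fixed $\ell\ge2$ and for every fixed $k\ge5$ (we count the root as a terminal).

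Our main result covers all hypergraphs and all requirement functions.

\begin{thm}\label{thm:main}
For every fixed $\rho$ there is an algorithm which, given a hypergraph $H$ and a function $R$ of total demand $\rho$, decides in time $O(n^5)$ whether $H$ has an $R$-orientation.
\end{thm}

Thus the problem is non-uniformly fixed-parameter tractable in $\rho$. Even for the rooted problem with $\ell=1$, this removes the dependence of the exponent on $k$. We also give a single explicit algorithm that is polynomial for each fixed $\rho$ (Corollary~\ref{cor:xp}), and a uniform fixed-parameter algorithm for hyperedges of bounded size (Corollary~\ref{cor:rank}).

The graph result cannot simply be applied to the incidence graph of $H$. Directed paths may merge in a hyperedge but cannot separate there, so we must control where a solution branches.

For $k=2$, both problems are solved by Menger's theorem: the two terminals must be joined by $\ell$ hyperedge-disjoint paths in the rooted case, and by $2\ell$ in the strong case. The tables below give the complexity in all remaining cases. Entries without a reference are new.

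\begin{center}\small
\begin{tabular}{|c||c|c|c|}\hline
\multicolumn{4}{|c|}{Table 1: The rooted problem on hypergraphs}\\ \hline
 & $k\in\{3,4\}$ & fixed $k\ge5$ & $k$ in the input\\ \hline\hline
$\ell=1$ & Polynomial \cite{HS} & Polynomial \cite{HS} & NP-complete \cite{HS}\\ \hline
fixed $\ell\ge2$ & Polynomial & Polynomial & NP-complete \cite{BHIS}\\ \hline
$\ell$ in the input & NP-complete & NP-complete \cite{BHIS} & NP-complete \cite{KL}\\ \hline
\end{tabular}
\end{center}

\begin{center}\small
\begin{tabular}{|c||c|c|c|}\hline
\multicolumn{4}{|c|}{Table 2: The strong problem on hypergraphs}\\ \hline
 & $k\in\{3,4\}$ & fixed $k\ge5$ & $k$ in the input\\ \hline\hline
$\ell=1$ & Polynomial & Polynomial & NP-complete \cite{HS}\\ \hline
fixed $\ell\ge2$ & Polynomial & Polynomial & NP-complete\\ \hline
$\ell$ in the input & NP-complete & NP-complete & NP-complete \cite{HS}\\ \hline
\end{tabular}
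\end{center}

Section~\ref{sec:hard} contains the hardness results. There we also show that Theorem~\ref{thm:main} does not extend to partially oriented hypergraphs unless P=NP (Theorem~\ref{thm:mixed}). In Section~\ref{sec:skel} we bound the skeleton of a solution (Theorem~\ref{thm:skel}) and deduce the polynomial entries. Theorem~\ref{thm:main} is proved in Section~\ref{sec:fpt}.

\paragraph{Further Terminology and Notation.}
The {\em rank} of $H$ is the largest size of a hyperedge. The {\em incidence graph} $I(H)$ has vertex set $V\cup E$ and an edge $ve$ whenever $v\in e$. The {\em incidence digraph} of $\vec H$ is obtained by directing the edge $ve$ from $e$ to $v$ if $v$ is the head of $e$, and from $v$ to $e$ otherwise. For a digraph $D$, we denote by $\lambda_D(u,v)$ the largest number of arc-disjoint $(u,v)$-paths. In the incidence digraph $D$ of $\vec H$ every hyperedge has out-degree one, so $\lambda_D(u,v)=\lambda_{\vec H}(u,v)$ for $u,v\in V$.

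A {\em separation} of a graph $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its {\em order} is $|A\cap B|$. We always assume $\rho\ge1$, so $2\le|S|\le2\rho$.

\section{Hardness of Steiner orientations}\label{sec:hard}

A given orientation can be checked by maximum flow computations, so all our problems are in NP. We first reduce the rooted problem to the strong one. For $\ell=1$, a reduction by reversing a cycle was given in \cite{HS}, and we extend that argument.

\begin{lem}\label{lem:red}
The rooted problem reduces in polynomial time to the strong problem with the same $k$ and $\ell$.
\end{lem}
\begin{pf}
Given $H$, $S$, $r$ and $\ell$, take a new vertex $r'$ and let $S'=(S\setminus\{r\})\cup\{r'\}$. Form $H'$ by adding $\ell$ copies of the edge $rr'$ and $\ell$ copies of the hyperedge $S'$. We call the latter {\em return hyperedges}.

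Suppose that the rooted instance has a solution. Direct the edges $rr'$ towards $r$, and give every return hyperedge the head $r'$. Then $\lambda(r',v)\ge\ell$ and $\lambda(v,r')\ge\ell$ for all $v\in S\setminus\{r\}$. As $\lambda(u,v)\ge\min\{\lambda(u,r'),\lambda(r',v)\}$, this solves the strong instance $(H',S',\ell)$.

For the converse, choose a solution of the strong instance in which as many return hyperedges as possible have head $r'$. The vertex $r'$ lies in $2\ell$ hyperedges, so it is the head of exactly $\ell$ of them. Suppose that some return hyperedge has head $v\ne r'$. Then some copy of $rr'$ has head $r'$, and one of $\ell$ hyperedge-disjoint paths from $v$ to $r'$ ends with this copy. Let $w$ be the last vertex before $r'$ on this path that is the head of a return hyperedge, say $e$. The part of the path from $w$ to $r'$ uses no return hyperedge, and together with $e$ it forms a directed cycle of the incidence digraph.

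Reversing this cycle preserves the in-degree and out-degree of every vertex set of the incidence digraph. It therefore gives another solution, in which one more return hyperedge has head $r'$. This is a contradiction. Hence all return hyperedges have head $r'$. Every directed path from $r'$ now starts with an edge $r'r$ and then stays in $H$, so the orientation of $H$ solves the rooted instance.
\end{pf}

In {\sc 3-Dimensional Matching} we are given disjoint sets $A,B,C$ of size $q$ and a set $T\subseteq A\times B\times C$. The question is whether some $q$ triples of $T$ cover $A\cup B\cup C$. This problem is NP-complete \cite{GJ}, and we may assume that every element lies in a triple.

\begin{thm}\label{thm:kfixed}
For every fixed $k\ge3$, the rooted and the strong problem are NP-complete when $\ell$ is part of the input.
\end{thm}
\begin{pf}
By Lemma~\ref{lem:red}, it suffices to treat the rooted problem. Given $A,B,C$ and $T$, let $\ell=q$, $S=\{r,s_1,\ldots,s_{k-1}\}$ and $V=S\cup T$. For $x\in A\cup B\cup C$, let $T_x$ be the set of triples containing $x$. We take the hyperedges
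$$e_a=T_a\cup\{r\},\qquad e_b=T_b\cup\{s_1\},\qquad e_c=T_c\cup\{s_2\}$$
for $a\in A$, $b\in B$ and $c\in C$, and $q$ copies of the edge $rs_i$ for each $i\ge3$.

Given a perfect matching, let the head of $e_a$ be the matching triple that contains $a$. Let the head of every other hyperedge be the vertex $s_i$ in it. This gives $q$ hyperedge-disjoint paths from $r$ to each $s_i$.

Conversely, consider a solution. Since $s_i$ lies in exactly $q$ hyperedges, it is the head of all of them. A triple lies in only one hyperedge $e_a$, so every directed path from $r$ to $s_1$ has the form $r,e_a,\tau_a,e_b,s_1$, where $\tau_a$ is the head of $e_a$. There are $q$ hyperedge-disjoint paths of this form, so the heads $\tau_a$ are $q$ triples covering $A$ and $B$. The paths to $s_2$ show that the same triples cover $C$.
\end{pf}

The rooted problem is NP-hard for every fixed $\ell$ when $k$ is part of the input, by \cite[Theorem 3]{HS} for $\ell=1$ and by \cite{BHIS} for $\ell\ge2$. Together with Lemma~\ref{lem:red} and Theorem~\ref{thm:kfixed}, this gives every NP-complete entry of Tables~1 and~2.

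We close the section by showing that our algorithms need the freedom to orient every hyperedge.

\begin{thm}\label{thm:fhw}{\rm\cite{FHW}}
It is NP-complete to decide whether a digraph has a directed cycle through two given vertices.
\end{thm}

\begin{thm}\label{thm:mixed}
If the heads of some hyperedges of size two are prescribed, then the strong problem is NP-complete for $k=2$ and $\ell=1$.
\end{thm}
\begin{pf}
Let $D$ be a digraph and let $S$ consist of two of its vertices. For each arc $a=vw$, take a new vertex $x_a$ and an edge $x_aw$ with prescribed head $w$. For each $v\in V(D)$ of positive out-degree, take the hyperedge $e_v=\{v\}\cup\{x_a\mid a\mbox{ leaves }v\}$. An orientation selects at most one arc $a$ leaving each $v$, namely the one for which $x_a$ is the head of $e_v$. Directed paths between vertices of $D$ correspond to paths of selected arcs. Hence the two terminals reach each other exactly when they lie on a cycle of selected arcs. As the arcs of any cycle can be selected, Theorem~\ref{thm:fhw} applies.
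\end{pf}

\section{Skeletons of bounded size}\label{sec:skel}

A {\em plan} is a loopless digraph $K$, possibly with parallel arcs, such that $S\subseteq V(K)$ and $\lambda_K(u,v)\ge R(u,v)$ for all distinct $u,v\in S$. Its {\em size} is $|V(K)|+|A(K)|$.

Let $G_m(H)$ be obtained from $I(H)$ by replacing each $v\in V$ with a clique of $m$ copies of $v$, each adjacent to all hyperedges containing $v$. The copies are the {\em free} vertices of $G_m(H)$, and the hyperedges are its {\em unit} vertices. We identify each terminal with its first copy.

A {\em placement} of a plan $K$ is an injection $\eta:V(K)\to V(G_m(H))$ which fixes the terminals and sends every vertex of out-degree at least two to a free vertex. The vertices in its image are {\em principal}. A {\em model} of $K$ is a placement together with an $(\eta(x),\eta(y))$-path $Q_a$ for each arc $a=xy$. These paths must be edge-disjoint, and no inner vertex of one of them may be principal or lie on another.

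\begin{lem}\label{lem:model}
If some plan has a model in $G_m(H)$, then $H$ has an $R$-orientation.
\end{lem}
\begin{pf}
Direct each path $Q_a$ as $a$ is directed. This gives a subdivision $D$ of the plan in which every unit vertex has out-degree at most one. If an arc of $D$ goes from $e\in E$ to a copy of $v$, make $v$ the head of $e$. Choose the remaining heads arbitrarily.

For $u,v\in S$, take $R(u,v)$ arc-disjoint $(u,v)$-paths in $D$. They share no unit vertex. After each copy is replaced by the vertex it represents, every step between consecutive free vertices either stays at one vertex of $H$ or goes from a tail of a hyperedge to its head. So we obtain $R(u,v)$ hyperedge-disjoint directed walks from $u$ to $v$, and each contains a directed path.
\end{pf}

We now prove the converse with a plan of bounded size. Put
$$\gamma=\rho(\rho+2),\quad M=2\rho\,2^{(\rho+1)\gamma},\quad L=(2\gamma+2)M,\quad N=L^{\gamma},$$
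and let $b=\rho(\rho+1)(N+2)$. Then $b=2^{O(\rho^5)}$.

\begin{thm}\label{thm:skel}
A hypergraph $H$ has an $R$-orientation if and only if some plan of size at most $b$ has a model in $G_b(H)$.
\end{thm}

For graphs, a bound on minimal solutions was obtained in \cite{BHIS} from the Erd\H{o}s--P\'osa property of directed cycles and Ramsey's theorem. Our proof instead finds two cuts that are crossed in the same way and shortens the part between them. This use of linked cuts follows Lagergren's method for bounding excluded minors \cite{Lag}.

\medskip
\begin{pf}
One direction is Lemma~\ref{lem:model}, so assume that $H$ has an $R$-orientation. A {\em scheme} is a plan $D$ without parallel arcs which is bipartite, with classes $V_D\supseteq S$ and $E_D\subseteq E$, together with a map $\varphi:V_D\to V$ such that
\begin{itemize}
\item $\varphi$ fixes the terminals;
\item $\varphi(x)\in e$ whenever $x\in V_D$ and $e\in E_D$ are adjacent;
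\item every $e\in E_D$ has out-degree at most one.
\end{itemize}
The map $\varphi$ need not be injective. We call the vertices of $D$ {\em $V$-nodes} and {\em $E$-nodes}. A {\em branch node} is a non-terminal node incident with at least three arcs. The incidence digraph of an $R$-orientation is a scheme. Choose a scheme $D$ with as few branch nodes as possible and, subject to this, of minimum size.

For every pair $(u,v)$, fix $R(u,v)$ arc-disjoint $(u,v)$-paths in $D$. Let $P_1,\ldots,P_\rho$ be all these paths. By minimality, $D$ is their union, and $D-a$ is not a plan for any arc $a$. In particular, every node has out-degree at most $\rho$, and every non-terminal node has an in-arc and an out-arc. Every $E$-node has exactly one out-neighbour. There is no $2$-cycle, as a path cannot enter an $E$-node from its out-neighbour.

We claim that $D$ has fewer than $\rho N$ branch nodes. Suppose not. For $Y\subseteq V_D$, let $\delta(Y)$ be the set of $E$-nodes with a neighbour in $Y$ and a neighbour in $V_D\setminus Y$.

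\step{Step 1: a long chain of small cuts.}
For each branch node $z$, choose an arc $a_z$ leaving $z$ and a pair $(u,v)$ with $\lambda_{D-a_z}(u,v)<R(u,v)$. The arc $a_z$ lies on one of the paths fixed for this pair, and we assign $z$ to that path. Some path $P$, belonging to a pair $(u,v)$, receives $N$ nodes. Call them $z_1,\ldots,z_N$ in their order on $P$, and write $a_{z_i}=z_iw_i$.

Regard the paths fixed for $(u,v)$ as a flow, and let $D^\circ$ be its residual digraph, obtained by reversing their arcs. Let $X_i$ be the set of nodes reachable from $z_i$ in $D^\circ$. Since $P$ is reversed in $D^\circ$, we have $u\in X_1\subseteq\cdots\subseteq X_N$. Moreover $w_i\notin X_i$. Otherwise the arc $w_iz_i$ would lie on a directed cycle of $D^\circ$, and augmenting along this cycle would give an integral flow of value $R(u,v)$ avoiding $a_{z_i}$. Thus $X_i$ contains the nodes of $P$ up to $z_i$ and no later node of $P$.

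No arc of $D^\circ$ leaves $X_i$. So every arc of $D$ leaving $X_i$ carries flow, and no arc entering $X_i$ does. Hence exactly $R(u,v)\le\rho$ arcs of $D$ leave $X_i$. It follows that each of $P_1,\ldots,P_\rho$ enters $X_i$ at most $\rho+1$ times. As $D$ is the union of these paths, at most $\rho+\rho(\rho+1)=\gamma$ arcs have exactly one end in $X_i$.

Put $Y_i=X_i\cap V_D$. Every node of $\delta(Y_i)$ is incident with one of these arcs, so $|\delta(Y_i)|\le\gamma$. We also record that, for $1<i<N$,
\begin{equation}\label{eq:between}
\mbox{one of $z_i$ and $w_i$ is a $V$-node in $Y_{i+1}\setminus Y_{i-1}$.}
\end{equation}

\step{Step 2: many linked cuts.}
For an interval $J=\{i,\ldots,j\}\subseteq\{1,\ldots,N\}$, let
$$\mu(J)=\min\{|\delta(Z)|\mid Y_i\subseteq Z\subseteq Y_j\}.$$
Each such $Z$ contains $u$ and not $v$, so $1\le\mu(J)\le\gamma$. Passing to a subinterval cannot decrease $\mu$.

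Start with $\{1,\ldots,N\}$ and divide it into $L$ equal intervals. If one of them has a larger value of $\mu$, pass to it and repeat. As $N=L^\gamma$ and $\mu$ cannot increase $\gamma$ times, we reach an interval $J=\{\alpha,\ldots,\beta\}$ whose $L$ parts all have the value $q=\mu(J)$. Take every $(2\gamma+2)$-th part, and choose a minimizing set for each. This gives sets $Z_1\subseteq\cdots\subseteq Z_M$ with $|\delta(Z_j)|=q$. At least $2\gamma+1$ indices lie between any two of the chosen parts.

Consider the paths from $Y_\alpha$ to $V_D\setminus Y_\beta$ in the underlying graph of $D$. If a set $C$ of $E$-nodes meets all of them, then the $V$-nodes connected to $Y_\alpha$ after deleting $C$ form a set $Z$ with $Y_\alpha\subseteq Z\subseteq Y_\beta$ and $\delta(Z)\subseteq C$. So $|C|\ge q$. By Menger's theorem, with unlimited capacity on the $V$-nodes, there are $q$ such paths $T_1,\ldots,T_q$ of which no two share an $E$-node. Each $T_i$ meets each $\delta(Z_j)$, and therefore meets it exactly once. The $V$-nodes of $T_i$ before this meeting lie in $Z_j$, and those after it do not.

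\step{Step 3: two cuts of the same type.}
Let $Z\in\{Z_1,\ldots,Z_M\}$, and let $e$ be the node of $\delta(Z)$ on $T_i$. Call the index $i$ {\em forward} if the out-neighbour of $e$ is outside $Z$, and {\em backward} otherwise. Let $\Lambda_i$ be the set of all $p$ such that $P_p$ enters $e$ from the side of the cut not containing this out-neighbour. The {\em type} of $Z$ consists of $Z\cap S$, the set of forward indices, and $\Lambda_1,\ldots,\Lambda_q$.

The nested sets $Z_j\cap S$ take at most $2\rho-1$ values, so fewer than $M$ types occur. Hence there are $j<j'$ such that $Z=Z_j$ and $Z'=Z_{j'}$ have the same type. Call a node {\em middle} if it lies in $Z'\setminus Z$, or if it is an $E$-node with all its neighbours in $Z'\setminus Z$. No terminal is middle. By (\ref{eq:between}), at least $2\gamma+1$ branch nodes lie in $Z'\setminus Z$ or have a neighbour there. At most $2\gamma$ of them belong to $\delta(Z)\cup\delta(Z')$, so some branch node is middle.

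\step{Step 4: shortening the scheme.}
Let $e_i$ and $e_i'$ be the nodes of $T_i$ in $\delta(Z)$ and $\delta(Z')$. Either $e_i=e_i'$, or $e_i$ precedes $e_i'$ and all nodes between them on $T_i$ are middle. Form $D'$ by deleting all middle nodes and, whenever $e_i\ne e_i'$, adding a copy $T_i'$ of the part of $T_i$ between them. This copy uses the same $E$-nodes and new $V$-nodes with the same images under $\varphi$. Direct it from $e_i$ to $e_i'$ if $i$ is forward, and from $e_i'$ to $e_i$ otherwise.

For each $p$, let $P_p'$ consist of the surviving arcs of $P_p$ and all paths $T_i'$ with $p\in\Lambda_i$. We show that $P_p'$ is a unit flow between the ends of $P_p$, and that the $E$-nodes still have out-degree one. A surviving node that lost an arc belongs to $\delta(Z)\cup\delta(Z')$, so only $e_i$ and $e_i'$ need checking. Assume that $i$ is forward. The backward case follows by exchanging $Z$ with $V_D\setminus Z'$ and $e_i$ with $e_i'$.

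If $e_i=e_i'$, then its out-neighbour is outside $Z'$ and survives. Since the types agree, the paths entering $e_i$ from $Z$ are the same as those entering it from $Z'$. So no path lost an arc at $e_i$.

If $e_i\ne e_i'$, then all neighbours of $e_i$ lie in $Z'$, and no neighbour of $e_i'$ lies in $Z$. The out-arc of $e_i$ is deleted, and the paths entering $e_i$ by a surviving arc are exactly those indexed by $\Lambda_i$. The out-arc of $e_i'$ survives, and the paths entering $e_i'$ by a deleted arc are again exactly those indexed by $\Lambda_i$. So $T_i'$ restores flow conservation at both nodes, and both have out-degree one.

Two paths fixed for the same pair share no $E$-node, so at most one of them is indexed by any $\Lambda_i$. The corresponding flows $P_p'$ are therefore arc-disjoint, and $D'$ is a scheme. No surviving node has a larger degree than before, the inner nodes of the paths $T_i'$ have degree two, and a branch node was deleted. This contradicts the choice of $D$ and proves the claim.

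\step{Step 5: the skeleton.}
Let $K$ be the {\em skeleton} of $D$, obtained by suppressing all non-terminal nodes of degree two. Every arc of $D$ lies on a path between terminals, so $K$ is loopless and $D$ is a subdivision of $K$. Thus $K$ is a plan with at most $\rho(N+2)$ vertices, each of out-degree at most $\rho$. Its size is at most $b$.

The inner $V$-nodes of one subdivided arc have distinct images under $\varphi$. Otherwise we could delete the part between two of them, identify them, and obtain a smaller scheme. Hence every vertex of $H$ has at most $b$ preimages. Sending these to distinct copies, and each terminal to its first copy, turns $D$ into a model of $K$ in $G_b(H)$.
\end{pf}

For a plan $K$, let $F_K$ be the simple graph obtained from its underlying multigraph by subdividing once all but one of the edges in each parallel class. As $G_b(H)$ is simple, $K$ has a model exactly when $G_b(H)$ contains a subdivision of $F_K$ in which the positions of the vertices of $K$ form a placement.

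\begin{thm}\label{thm:rs}{\rm\cite{RS}}
For every fixed $p$, we can decide in time $O(|V(G)|^3)$ whether $p$ given disjoint pairs of vertices of a graph $G$ can be joined by vertex-disjoint paths. We can also decide in this time whether $G$ has a $K_p$-minor.
\end{thm}

We can now list all skeletons and test each one with Theorem~\ref{thm:rs}. This method was used for trees by Sun and Yeo \cite[Corollary 3.2 and Theorem 3.3]{SY} and by H\"orsch and Szigeti \cite{HS}. In those settings the size of the skeleton is bounded by counting leaves.

\begin{cor}\label{cor:xp}
There is an algorithm which decides whether $H$ has an $R$-orientation and, for each fixed $\rho$, runs in time $O(n^{b+3})$.
\end{cor}
\begin{pf}
Consider each plan $K$ of size at most $b$. The graph $F_K$ has at most $b$ vertices, so there are $O(n^b)$ injections of $V(F_K)$ into $G_b(H)$ that restrict to a placement. For each of them, replace the image of every $x\in V(F_K)$ by one copy for each edge of $F_K$ at $x$, with the copies inheriting its adjacencies. The required subdivision exists exactly when the pairs of copies belonging to the edges of $F_K$ can be joined by vertex-disjoint paths. Now use Theorems~\ref{thm:skel} and~\ref{thm:rs}.
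\end{pf}

In both Steiner problems we have $\rho\le\ell k(k-1)$. So Corollary~\ref{cor:xp} gives every polynomial entry of Tables~1 and~2.

When the rank is bounded, the placement need not be guessed. We use the rooted form of a theorem of Grohe, Kawarabayashi, Marx and Wollan.

\begin{thm}\label{thm:gkmw}{\rm\cite{GKMW}}
Given graphs $F$ and $G$, and prescribed positions in $G$ for some vertices of $F$, we can decide in time $f(F)\,|V(G)|^{O(1)}$ whether $G$ contains a subdivision of $F$ respecting these positions.
\end{thm}

\begin{cor}\label{cor:rank}
There is an algorithm which decides in time $f(\rho,d)\,n^{O(1)}$ whether a hypergraph of rank $d$ has an $R$-orientation.
\end{cor}
\begin{pf}
Unit vertices of $G_b(H)$ have degree at most $db$. Attach $db+1$ pendant edges to each free vertex of $G_b(H)$, and to each vertex of $F_K$ that has out-degree at least two in $K$. Such a vertex of $F_K$ can now be placed only on a free vertex, and there its pendant edges can always be accommodated. Apply Theorem~\ref{thm:gkmw} for each plan $K$ of size at most $b$, with the positions of the terminals prescribed.
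\end{pf}

\section{Proof of Theorem~\ref{thm:main} (unbounded rank)}\label{sec:fpt}

For unbounded rank, degrees no longer distinguish free vertices from unit vertices. We need three known results. A graph is {\em $(s,c)$-unbreakable} if every separation $(A,B)$ of order at most $c$ has $|A\setminus B|\le s$ or $|B\setminus A|\le s$. The first result is due to Lokshtanov, Ramanujan, Saurabh and Zehavi.

\begin{thm}\label{thm:lrsz}{\rm\cite[Theorem 2]{LRSZ}}
Let $\psi$ be a formula of monadic second-order logic, with quantification over vertex sets and edge sets, about graphs with a fixed number of distinguished vertices and vertex sets. For every $c$ there is an $s$ with the following property. If $\psi$ can be decided in time $O(n^5)$ on $(s,c)$-unbreakable graphs with $n$ vertices, then it can be decided in time $O(n^5)$ on all graphs.
\end{thm}

The second is due to Golovach, Stamoulis and Thilikos. {\em Disjoint-paths logic} is first-order logic with additional predicates stating that given pairs of vertices are joined by internally vertex-disjoint paths.

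\begin{thm}\label{thm:gst}{\rm\cite{GST}}
For every fixed $t$, every fixed sentence of disjoint-paths logic can be decided in quadratic time on vertex-coloured graphs with no $K_t$-minor.
\end{thm}

The third is due to Robertson and Seymour; it is stated in this form in \cite{GKMW}.

\begin{thm}\label{thm:generic}{\rm\cite[Section 5]{RS}}
Let $G$ be a graph, let $Z\subseteq V(G)$, and let $B_1,\ldots,B_t$ be the branch sets of a $K_t$-minor of $G$, where $t\ge\frac32|Z|$. Suppose that no separation $(A,B)$ of order less than $|Z|$ has $Z\subseteq A$ and $A\cap B_i=\emptyset$ for some $i$. Then, for every partition of $Z$ into non-empty sets $Z_1,\ldots,Z_p$, there are vertex-disjoint connected subgraphs $C_1,\ldots,C_p$ of $G$ with $V(C_i)\cap Z=Z_i$.
\end{thm}

Fix $\rho$, let $b$ be as in Section~\ref{sec:skel}, and put
$$b'=10b(\rho+1),\qquad c=3b'.$$
In the next two lemmas, $s$ is a fixed positive integer and $G=G_b(H)$.

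A vertex of $G$ is {\em heavy} if its degree exceeds $s+c$, and {\em light} otherwise. A {\em stub} at a heavy vertex $x$ is the vertex $x$ alone. A {\em stub} at a light vertex $x$ is a path on $s+2$ vertices starting at $x$.

A {\em draft} of a plan $K$ is a placement $\eta$ together with a subgraph $Q_a$ for each arc $a=xy$. Here $Q_a$ is either an $(\eta(x),\eta(y))$-path or the union of two disjoint stubs, one at $\eta(x)$ and one at $\eta(y)$. We require that $Q_a$ contains no other principal vertex, and that distinct subgraphs $Q_a$ share no edge and no non-principal vertex. The {\em vertices of the draft} are the principal vertices and the vertices of the subgraphs $Q_a$.

We first show that a large clique minor can join the stubs. Clique minors are used for linking in a similar way in \cite{GKMW,SSSTV}.

\begin{lem}\label{lem:complete}
Suppose that $G$ is $(s,c)$-unbreakable and has a $K_{s+2c}$-minor. If a plan of size at most $b'$ has a draft, then it has a model.
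\end{lem}
\begin{pf}
Let $T$ be the set of principal vertices of the draft. We keep every $Q_a$ that is a single edge. Form $G^*$ from $G-T$ as follows. For every other arc $a$ and each end $x$ of $a$, add a new vertex $x_a$ adjacent to all neighbours of $\eta(x)$ outside $T$. Let $Z$ be the set of new vertices, so that $|Z|\le2b'$. The remaining subgraphs $Q_a$ become vertex-disjoint subgraphs $Q_a^*$ of $G^*$. It suffices to join the pairs $x_a,y_a$, where $a=xy$, by vertex-disjoint paths in $G^*$.

Discard the branch sets of the clique minor that meet $T$. Among the separations $(A,B)$ of $G^*$ such that $Z\subseteq A$ and some remaining branch set avoids $A$, choose one of minimum order. Let $Z'=A\cap B$. Since $(Z,V(G^*))$ is a candidate, $|Z'|\le2b'$. Thus at least $s+c$ branch sets avoid $T\cup Z'$. They all lie in $B\setminus A$, because one of them does and they are connected and pairwise adjacent.

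The set $T\cup(Z'\setminus Z)$ has at most $c$ vertices, and in $G$ it separates $A\setminus(B\cup Z)$ from $B\setminus A$. As $|B\setminus A|>s$, unbreakability gives $|A\setminus(B\cup Z)|\le s$. Hence every stub on $s+2$ vertices meets $B$. Also, if $x_a\in A\setminus B$, then $\eta(x)$ has at most $s+c$ neighbours in $G$ and is light. So the stubs at heavy vertices meet $B$ as well.

Theorem~\ref{thm:generic} applies to $G^*[B]$ and $Z'$. Indeed, we have at least $s+c\ge\frac32|Z'|$ branch sets. If a separation $(A',B')$ of $G^*[B]$ violated the hypothesis, then $(A\cup A',B')$ would contradict the choice of $(A,B)$.

If $Q_a^*$ avoids $B$, then it is a path, and we keep it. Otherwise, follow $Q_a^*$ from $x_a$ and from $y_a$ until the first vertex of $B$. Both segments end in $Z'$. If they end at the same vertex, they form the required path. If not, let their two ends form a class. These classes are disjoint, and we complete them to a partition of $Z'$ by singletons. Theorem~\ref{thm:generic} joins the two-element classes by disjoint paths in $G^*[B]$ that meet $Z'$ only in their ends. Together with the segments, these paths complete the model.
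\end{pf}

Next we confine the search for a draft to a bounded set of vertices. The plan is allowed to change in this step.

\begin{lem}\label{lem:kernel}
In time $O(n^3)$ we can find a set $W\subseteq V(G)$, of size bounded in terms of $\rho$ and $s$, with the following property. If $H$ has an $R$-orientation, then some plan of size at most $b'$ has a draft with all its vertices in $W$.
\end{lem}
\begin{pf}
Put $h=5b(2s+4)$. The {\em label} of a vertex records whether it is heavy or light, whether it is free or unit, and which terminal it is, if any. A {\em piece} is a labelled graph $J$ on at most $h$ vertices, of one of two kinds. Either $J$ is a single heavy vertex, or the light vertices of $J$ induce a non-empty connected graph and every heavy vertex has a light neighbour. An {\em embedding} of $J$ is a label-preserving injection into $V(G)$ that maps edges to edges. The number of pieces is bounded. Since light vertices have bounded degree, each piece has $O(n)$ embeddings, and we can list them in time $O(n^2)$.

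For each piece $J$, we retain a bounded number of embeddings so that the following holds.
\begin{itemize}
\item[$(*)$] For every embedding $f$ of $J$ and every set $X$ of at most $2h$ vertices, some retained embedding $f'$ satisfies $f'(x)=f(x)$ or $f'(x)\notin X$ for each $x\in V(J)$.
\end{itemize}
To do so, regard $f$ as the set of pairs $(x,f(x))$. A {\em sunflower} is a family of sets any two of which have the same intersection, called its {\em core}. By the Erd\H{o}s--Rado lemma \cite{ER}, more than $h!(2h^2+1)^h$ embeddings contain a sunflower with $2h^2+2$ members, and the usual greedy proof finds one in time $O(n^2)$. As long as this many embeddings remain, find such a sunflower and discard one member. For any $X$, the set $V(J)\times X$ has at most $2h^2$ elements, so one of the other members meets it only inside the core. That member can replace the discarded one in $(*)$. Hence $(*)$ is preserved. Let $W$ be the union of the images of all retained embeddings.

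Now suppose that $H$ has an $R$-orientation. By Theorem~\ref{thm:skel}, some plan of size at most $b$ has a model. On each path with a heavy inner vertex, make the first and the last such vertex principal, subdividing the corresponding arc. The resulting plan $K$ has size at most $5b$. Each of its paths has two heavy ends or has only light inner vertices.

Replace a path by the two stubs at its ends if both ends are heavy, or if it has more than $2s+4$ vertices. This gives a draft with at most $h$ vertices, in which all heavy vertices are principal and every edge has a light end. Delete the heavy vertices from the union of the principal vertices and the subgraphs $Q_a$. Each remaining component, together with its draft edges to heavy vertices and their ends, is a piece. There are at most $5b$ pairs consisting of one of these pieces and one of its heavy vertices, since each $Q_a$ has at most one edge with a heavy end.

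We move these pieces into $W$ one at a time. For the next piece $J$, apply $(*)$ to the inclusion map of $J$, with $X$ the vertex set of the current draft. Move the light vertices and the edges of $J$ to their images under $f'$. Consider a heavy vertex $y$ of $J$ with $f'(y)\ne y$, and note that $y$ is not a terminal. We keep $y$ and add a new vertex $y'$ to the plan, placed at $f'(y)$. It takes over from $y$ the arcs whose paths meet $y$ in an edge of $J$. We then add arcs between $y$ and $y'$ as follows.
\begin{itemize}
\item If $y$ is free, add $\rho$ arcs in each direction.
\item If $y$ is a unit vertex and its out-arc was taken over by $y'$, add the arc $yy'$.
\item If $y$ is a unit vertex and no out-arc was taken over, add the arc $y'y$.
\end{itemize}
Each new arc is represented by the one-vertex stubs at the heavy vertices $y$ and $f'(y)$.

The result is still a plan. In the first case, each path through $y$ can be given its own new arc. In the other two cases $y$ had out-degree at most one, so at most one of the arc-disjoint paths of any pair passed through $y$, and the new arc leads to the vertex that now holds the out-arc. In these two cases $y$ and $y'$ both have out-degree at most one. Since $f'$ is injective, preserves labels, and moves vertices only to positions outside $X$, we again have a draft. The other pieces are unchanged.

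At most $5b$ vertices are added in total. So the draft always has at most $h+5b\le2h$ vertices, and the plan has size at most $5b+5b(2\rho+1)=b'$. At the end, any vertex of the draft outside $W$ is heavy and is incident with no edge of the draft. We move these vertices into $W$ one at a time, by applying $(*)$ to one-vertex pieces. This does not change the plan.
\end{pf}

We can now prove the main theorem, which we restate.

\medskip
\noindent{\bf Theorem~\ref{thm:main}.} {\em For every fixed $\rho$ there is an algorithm which, given a hypergraph $H$ and a function $R$ of total demand $\rho$, decides in time $O(n^5)$ whether $H$ has an $R$-orientation.}

\medskip
\begin{pf}
Up to the names of the terminals there are finitely many functions $R$, so we may fix $R$. We represent an instance by $I(H)$, with the set $E$ and the terminals distinguished.

The positive instances are defined by a monadic second-order formula $\psi$. It first says that the graph is simple and bipartite, with $E$ as one class, and that each vertex of $E$ has degree at least two. It then asks for an edge set $O$ with exactly one edge at each vertex of $E$. We regard the edges of $O$ as directed away from $E$, and the others as directed towards $E$. Finally, for each pair $(u,v)$, it asks for $R(u,v)$ disjoint edge sets, each of which has an edge leaving every vertex set that contains $u$ and not $v$.

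Let $s_0$ be the number given by Theorem~\ref{thm:lrsz} for $\psi$ and $c$. The first part of $\psi$ can be checked directly. So it remains to treat a hypergraph $H$ for which $I(H)$ is $(s_0,c)$-unbreakable. Put $s=b(s_0+c)$ and $G=G_b(H)$, and note that $G$ has $O(n)$ vertices.

The graph $G$ is $(s,c)$-unbreakable. To see this, let $(A,B)$ be a separation of order at most $c$. At most $c$ vertices of $I(H)$ are represented in $A\cap B$. Every other vertex of $I(H)$ is represented by a clique, which lies in $A\setminus B$ or in $B\setminus A$. This defines a separation of $I(H)$ of order at most $c$. Hence one of $A\setminus B$ and $B\setminus A$ represents at most $s_0+c$ vertices of $I(H)$, and so has at most $s$ elements.

Use Theorem~\ref{thm:rs} to test whether $G$ has a $K_{s+2c}$-minor. Suppose first that it has none. Colour the free vertices, and give each terminal an additional colour of its own. For a plan $K$, the existence of a model is expressed by a sentence of disjoint-paths logic: there are distinct vertices, one for each vertex of $F_K$, which have the colours required of a placement and are joined by internally vertex-disjoint paths according to the edges of $F_K$. We decide this sentence for every plan of size at most $b$ by Theorem~\ref{thm:gst}. By Theorem~\ref{thm:skel}, this solves the instance.

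Suppose now that $G$ has such a minor. Compute the set $W$ of Lemma~\ref{lem:kernel}. Test by exhaustive search whether some plan of size at most $b'$ has a draft with all its vertices in $W$. If not, then $H$ has no $R$-orientation by Lemma~\ref{lem:kernel}. If so, then it has one by Lemmas~\ref{lem:complete} and~\ref{lem:model}.

Both cases take time $O(n^3)$, and Theorem~\ref{thm:lrsz} completes the proof.
\end{pf}

\section{Discussions}

Tables~1 and~2 show that, for $k\ge3$, the rooted and the strong problem on hypergraphs behave alike. Each is polynomial when both $k$ and $\ell$ are fixed, and NP-complete otherwise. On graphs, in contrast, the strong problem is always polynomial.

Our algorithms are not practical, and some use of a disjoint paths algorithm is unavoidable for general $R$. Indeed, let $G$ be a graph with disjoint pairs $(s_i,t_i)$, and attach a pendant edge to each $s_i$ and each $t_i$. Let $H$ have the edges as its vertices, and let the edges at each vertex of degree at least two form a hyperedge. Demand one path from the pendant edge at $s_i$ to the pendant edge at $t_i$. Two directed paths that meet in a hyperedge cannot separate again. So $H$ has an $R$-orientation exactly when the pairs can be joined by vertex-disjoint paths in $G$.

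This reduction uses a requirement function that is neither rooted nor symmetric. It leaves room for a much faster algorithm in the basic cases.

\begin{op}
Can the strong problem on hypergraphs with $\ell=1$ be solved in time $2^{k^{O(1)}}n^{O(1)}$?
\end{op}

The non-uniformity of Theorem~\ref{thm:main} comes from Theorem~\ref{thm:lrsz}, and we have not given a uniform fixed-parameter algorithm for unbounded rank. Our method also does not cover requirements of internally vertex-disjoint paths. Step~4 in the proof of Theorem~\ref{thm:skel} may route two paths of the same pair through one vertex of $H$, so that version would need a different way to shorten a solution.

\end{document}
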